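\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assertion}[equation]{Assertion}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pd}[1]{\partial_{#1}}

\title[Hilbert's tenth problem in string homology]{Hilbert's tenth problem in the string homology of elliptic manifolds}
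\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solutions of an arbitrary Diophantine equation are counted by the rational Betti numbers of the free loop space of a simply-connected closed manifold which is rationally elliptic and BV-exact. The manifolds are towers of sphere bundles over products of spheres. It follows that the Poincar\'e series of the loop homology, of the string homology and of the image of the string bracket of an elliptic manifold can be transcendental. Moreover, even in a fixed dimension, no algorithm decides whether two elliptic manifolds have isomorphic loop homology, or isomorphic string homology, as graded vector spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a simply-connected closed manifold and $LM$ its free loop space. Homology is taken with rational coefficients unless others are displayed. Chas and Sullivan \cite{CS} equipped the \emph{loop homology} $H_*(LM)$ with the loop product and the Batalin--Vilkovisky (BV) operator. From the loop product they derived a Lie bracket, the \emph{string bracket}, on the \emph{string homology} $H_*^{S^1}(LM)$.

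These structures have been computed in a number of cases. Products of spheres and manifolds with singly generated cohomology are treated by F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV} and by Basu \cite{Basu}. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} looked for a general method. They proved that the loop product and the BV operator determine the string bracket when $M$ is \emph{BV-exact}, and that this hypothesis holds whenever $M$ admits positive weights. They applied the method to Lie groups and to a nonformal manifold of dimension $11$. The loop cohomology of the latter has a basis made of nine explicit families, each indexed by a few free exponents.

All these manifolds are (rationally) \emph{elliptic}; that is, $\pi_*(M)\otimes\Q$ is finite dimensional. Elliptic manifolds form the class in which closed formulae are most to be expected. The Poincar\'e series of their based loop spaces are rational functions. The minimal models of their free loop spaces are finitely generated \cite{VS}, so the Betti numbers of $LM$ grow at most polynomially. For homogeneous spaces, and more generally for elliptic spaces with a pure model, the Poincar\'e series of $LM$ is rational as well; see Proposition \ref{prop:pure}. One is led to ask whether the string topology of every elliptic manifold has a finite description. A weak form of the question is whether the Poincar\'e series of $LM$ is always rational.

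We prove that the answer is negative, even under the hypothesis of \cite{KNWY}.

\begin{assertion}\label{assertion}
Every Diophantine equation is encoded in the Betti numbers of the free loop space of an elliptic, BV-exact manifold. As a consequence:
\begin{enumerate}[label=(\roman*)]
\item There are such manifolds for which the loop homology, the string homology and the image of the string bracket have transcendental Poincar\'e series.
\item There is a dimension in which no algorithm decides whether two such manifolds have the same loop Betti numbers, or the same string Betti numbers.
\end{enumerate}
\end{assertion}

The encoding is an exact identity of power series; see Theorem \ref{thm:main}. Each single Betti number of $LM$ can of course be computed from the minimal model of $M$. The assertion concerns the sequence as a whole.

The closest earlier result is due to Anick. After answering Serre's question on the rationality of loop space series in the negative \cite{An82}, he encoded Diophantine equations in the homology of \emph{based} loop spaces of finite complexes, and obtained undecidability theorems \cite{An85}. Roos \cite{Roos} studied non-rational series for free loop spaces and found them already for wedges of spheres. These results concern rationally hyperbolic spaces, and Anick's theorems have no elliptic counterpart for based loops. We know of no earlier elliptic space whose free loop space has a non-rational series. For the manifolds constructed here, the Pontryagin algebra $H_*(\Omega M)$ depends only on the degree of the equation and the number of variables.

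Two ingredients of the proof are classical. The first is that the operator $G(z_1\pd{z_1},\dots,z_k\pd{z_k})$ annihilates the monomial $z^n$ exactly when $G(n)=0$; compare Denef and Lipshitz \cite{DL}. The second is Higman's device \cite{Hig} of replacing an equation of high degree in non-commuting operators by a system of equations of degree one. It is not hard to make such a system occur somewhere in the loop cohomology of an elliptic space. The difficulty is that the rest of the cohomology also depends on the system. We overcome it by twisting a product of spheres with classes which lie very close to the top degree of a product of $2$-spheres. The loop cohomology then splits into pieces, and the coefficients of the equation can be scaled away in all pieces but those we want.

Section \ref{sect:results} contains the precise statements, and Section \ref{sect:prelim} the background on Sullivan models and BV-exactness. In Section \ref{sect:model} we attach a Sullivan algebra to a polynomial. Its loop cohomology is studied in Section \ref{sect:computation}. The results of Section \ref{sect:results} are deduced in Section \ref{sect:proofs}. Appendix \ref{app} realizes the algebras by sphere bundles.

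\subsection{Problems}
The following questions are left open.
\begin{enumerate}[label={P\arabic*.}]
\item Is the series $F(t)$ of Theorem \ref{thm:main} rational? If so, the possible exception in Corollary \ref{cor:transcendental} does not occur, and the rationality of the Poincar\'e series of $LM$ is itself undecidable for elliptic $M$.
\item Our manifolds have very large dimension. What is the least dimension of an elliptic manifold whose free loop space has a non-rational series?
\item Is BV-exactness decidable for elliptic manifolds?
\end{enumerate}

\subsection{List of notations}
The following symbols are used throughout.

\begin{center}
\begin{tabular}{|c|p{9.3cm}|}
\hline
$\N$ & the set $\{0,1,2,\dots\}$ \\
$P_E(t)$ & the series $\sum_i (\dim E_i)t^i$ of a graded vector space $E$ \\
$\Theta_G(t)$ & the series counting the zeros in $\N^k$ of a polynomial $G$ \\
$\calH(M)$ & the reduced string homology \\
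$\calL$, $\delta$, $s$ & the model for a free loop space and its two derivations \\
$e_\theta$, $L_\theta$ & the contraction and the Lie derivative of a derivation $\theta$ \\
$\calM_c$, $G_c$ & the Sullivan algebra and the polynomial with coefficients $c$ \\
$\equiv$ & equality of series up to a summand independent of $c$ \\
\hline
\end{tabular}
\end{center}

\section{Diophantine equations described in terms of the loop homology}\label{sect:results}

For a polynomial $G$ in $k$ variables, put
\[
\Theta_G(t)=\sum_{n\in\N^k,\ G(n)=0} t^{\,n_1+\cdots+n_k}.
\]
A base point of $M$ gives a subspace $H_*^{S^1}(pt)$ of $H_*^{S^1}(LM)$ which is central for the string bracket. The quotient $\calH(M)$ is the \emph{reduced string homology}, and we regard the string bracket as an operation on $\calH(M)$.

\begin{thm}\label{thm:main}
Fix integers $k,\ell\geq1$. There exist positive integers $m$ and $N$, a power series $F(t)$ and a non-zero rational function $R(t)$ with the following property. For every polynomial $G\in\Z[T_1,\dots,T_k]$ of degree at most $\ell$, there is a simply-connected closed smooth manifold $M_G$ of dimension $m$ such that
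\begin{enumerate}[label={\rm(\roman*)}]
\item $M_G$ is the top of a tower of sphere bundles over a product of spheres. It is elliptic, it admits positive weights and it is BV-exact. Its minimal model is computable from $G$.
\item The Poincar\'e series of its loop homology is
\[
P_{H_*(LM_G)}(t)=F(t)+R(t)\,\Theta_G(t^{2N}).
\]
\item Every element of $\calH(M_G)$ is a string bracket, and
\[
P_{\calH(M_G)}(t)=\frac{F(t)-1}{1+t}+\frac{R(t)}{1+t}\,\Theta_G(t^{2N}).
\]
\end{enumerate}
\end{thm}

The function $R(t)$ is explicit; see Theorem \ref{thm:model} and Section \ref{sect:proofs}. The series $F(t)$ is that of $LM_1$, where $1$ denotes the constant polynomial.

\begin{cor}\label{cor:transcendental}
Let $k=\ell=2$ and $G_j=T_1-T_2^2-j$. For all $j\in\N$, with at most one exception, the Poincar\'e series of the loop homology of $M_{G_j}$, of its string homology and of the image of its string bracket have the unit circle as a natural boundary. In particular, these series are transcendental.
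\end{cor}

\begin{cor}\label{cor:undecidable}
Let $S\subset\N$ be a recursively enumerable set. There are simply-connected, elliptic, BV-exact closed manifolds $M$ and $M^{(j)}$ $(j\in\N)$, all of the same dimension, such that the minimal model of $M^{(j)}$ is computable from $j$ and the following conditions are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $j\notin S$.
\item $H_*(LM^{(j)})\cong H_*(LM)$ as graded vector spaces.
\item $H_*^{S^1}(LM^{(j)})\cong H_*^{S^1}(LM)$ as graded vector spaces.
\item The images of the string brackets of $M^{(j)}$ and $M$ have the same dimension in every degree.
\end{enumerate}
If $S$ is not recursive, then none of {\rm(b)}, {\rm(c)}, {\rm(d)} is decidable. Moreover, the first degree in which the Betti numbers differ, when there is one, is then bounded by no computable function of $j$.
\end{cor}

A minimal model is \emph{pure} if its differential vanishes on the generators of even degree and maps those of odd degree to polynomials in the even ones. Simply-connected compact homogeneous spaces and elliptic spaces of positive Euler characteristic have pure models \cite{FHT}. For comparison, we record the following standard consequence of the Hilbert--Serre theorem.

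\begin{prop}\label{prop:pure}
If a simply-connected elliptic space $M$ has a pure minimal model, then $P_{H_*(LM)}(t)$ is rational.
\end{prop}

\section{Preliminaries}\label{sect:prelim}

\subsection{Sullivan models for free loop spaces}
Our reference for Sullivan models is \cite{FHT}. Let $(\wedge V,d)$ be the minimal model of a simply-connected space $M$ of finite type. Put $\calL=\wedge(V\oplus\overline V)$, where $|\bar v|=|v|-1$. Let $s$ be the derivation with $sv=\bar v$ and $s\bar v=0$, and let $\delta$ be the derivation with $\delta v=dv$ and $\delta\bar v=-s(dv)$. Then $H(\calL,\delta)\cong H^*(LM)$ by \cite{VS}. The map induced by $s$ is, up to sign, the dual of the BV operator $\Delta$; see \cite{VB} and \cite[Appendix B]{KNWY}. We write $\calL(\wedge V)$ when the algebra has to be specified.

Let $\theta$ be a derivation of $\wedge V$ of even degree which commutes with $d$. As in \cite[Section 4]{KNWY}, define derivations $e_\theta$ and $L_\theta$ of $\calL$ by
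\[
e_\theta v=0,\quad e_\theta\bar v=\theta v,\qquad L_\theta v=\theta v,\quad L_\theta\bar v=s\theta v.
\]
They commute with $\delta$ in the graded sense, and $L_\theta=se_\theta+e_\theta s$.

\begin{ex}\label{ex:sphere}
The minimal model of $S^2$ is $\wedge(x,y)$ with $dy=x^2$, so that $\delta\bar y=-2x\bar x$. We have
\[
H^*(LS^2)=\Q\cdot1\oplus I_0\oplus I_1\oplus\cdots,
\]
where $I_j$ has the basis $x\bar y^j+2j\,y\bar x\bar y^{j-1}$, $\bar x\bar y^j$. In particular, $I_0=\Q\{x,\bar x\}$. Each $I_j$ is stable under $s$. Grade $\calL$ by the number of letters $x$ and $\bar x$ in a monomial. Then $\delta$ raises this number by $2$, and each $I_j$ lies in the part where it equals $1$. Hence $x\cdot I_j=0$ in cohomology.
\end{ex}

\subsection{BV-exactness and the string bracket}
Let $p_*\colon H_i(LM)\to H_i^{S^1}(LM)$ and $\mathrm M\colon H_i^{S^1}(LM)\to H_{i+1}(LM)$ be the maps in the Gysin sequence. Then $\Delta=\mathrm M p_*$. The string bracket is $[u,u']=\pm p_*(\mathrm Mu\bullet\mathrm Mu')$, where $\bullet$ is the loop product. The space $M$ is \emph{BV-exact} if $\ker\Delta=\im\Delta$ in positive degrees. It \emph{admits positive weights} if the generators of its minimal model can be given positive integer weights so that $d$ preserves the weight.

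\begin{thm}[{\cite[Section 2]{KNWY}}]\label{thm:KNWY}
A simply-connected space which admits positive weights is BV-exact. If $M$ is BV-exact, then the reduced Gysin sequence breaks into short exact sequences
\[
0\to\calH_{i-1}(M)\xrightarrow{\ \mathrm M\ }\widetilde H_i(LM)\xrightarrow{\ p_*\ }\calH_i(M)\to0 .
\]
\end{thm}

Thus, for a BV-exact space, $\mathrm M$ identifies $\calH(M)$ with $\im\Delta$, and
\begin{equation}\label{eq:series}
P_{\calH(M)}(t)=\frac{P_{H_*(LM)}(t)-1}{1+t},\qquad
P_{H_*^{S^1}(LM)}(t)=P_{\calH(M)}(t)+\frac1{1-t^2}.
\end{equation}

\begin{lem}\label{lem:perfect}
Let $M$ be a simply-connected closed manifold of positive dimension which admits positive weights, and put $M'=M\times S^3$. Then there is a class $u_0\in\calH(M')$ such that $[u_0,-]\colon\calH(M')\to\calH(M')$ is surjective.
\end{lem}

\begin{proof}
The manifold $M'$ admits positive weights, so Theorem \ref{thm:KNWY} applies to it. Write $H^*(LM')=H^*(LM)\otimes\wedge(z)\otimes\Q[\bar z]$, where $z$ is the generator of the model of $S^3$. Let $\alpha\in H_*(LM')$ be the class of the constant loops in $M\times\{pt\}$. It is the Poincar\'e dual of $z$, and so $\alpha\bullet u=\pm z\cap u$ for all $u$; see \cite{Tam}. Since $\Delta\alpha=0$, we have $\alpha=\mathrm M u_0$ for some $u_0$. Then
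\[
\mathrm M[u_0,u]=\pm\Delta(z\cap\mathrm Mu).
\]
It suffices to show that $\Delta(z\cap-)$ maps $\im\Delta$ onto itself. The dual of $\im\Delta$ is $H^*(LM')/\ker s$, and the transposed map is $\varphi\mapsto\pm z\cdot s\varphi$. If $s(z\cdot s\varphi)=\bar z\cdot s\varphi$ vanishes, then $s\varphi=0$. Hence the transposed map is injective.
\end{proof}

\section{The Sullivan algebra attached to a polynomial}\label{sect:model}

In this section and the next, integers $k,\ell\geq1$ are fixed.

\subsection{Words}
Let $W$ be the vector space with a basis $a,w_0,w_1,\dots,w_k,b$ of elements of odd degree. The degrees are specified in Section \ref{subsect:algebra}. For basis elements $p\neq q$, we denote by $p\pd q$ the derivation of $\wedge W$ which sends $q$ to $p$ and the other basis elements to zero. Put
\[
A_i=a\,\pd{w_i}\quad(0\leq i\leq k),\qquad C_i=w_i\,\pd b\quad(1\leq i\leq k).
\]
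A \emph{block} is one of the ordered pairs $(A_i,C_i)$ and $(C_i,A_i)$ with $1\leq i\leq k$. A \emph{word} is a sequence of the form
\[
C_1,C_1,C_2,C_2,\dots,C_k,C_k,\ \ B_1,\dots,B_\ell,\ \ C_k,C_k,\dots,C_2,C_2,C_1,C_1,
\]
where $B_1,\dots,B_\ell$ are blocks. Every word has $r=4k+2\ell$ letters, and $\gamma=4k+\ell$ of them are of type $C$. The letter $A_0$ does not occur in words.

Let $\calI$ be the disjoint union of two copies of the set of words.  For $\mu\in\calI$, denote the letters of $\mu$ by $X_{\mu,1},\dots,X_{\mu,r}$. Reading words backwards defines an involution $\mu\mapsto\mu^*$ of $\calI$.

We assign the polynomial $T_i+2$ to the block $(A_i,C_i)$, and $T_i+3$ to the block $(C_i,A_i)$. Let $G_\mu$ be the product of the $\ell$ polynomials assigned to the blocks of $\mu$. For a family $c=(c_\mu)_{\mu\in\calI}$ of \emph{non-zero} rational numbers, put
\[
G_c=\sum_{\mu\in\calI}c_\mu G_\mu\in\Q[T_1,\dots,T_k],\qquad c^*_\mu=c_{\mu^*}.
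\]
The substitution $T_i\mapsto-T_i-5$ exchanges $T_i+2$ with $-(T_i+3)$. Therefore
\begin{equation}\label{eq:reverse}
G_{c^*}(T_1,\dots,T_k)=(-1)^\ell\,G_c(-T_1-5,\dots,-T_k-5).
\end{equation}

\begin{lem}\label{lem:span}
Every polynomial $G$ of degree at most $\ell$ is of the form $G_c$, and $c$ is computable from $G$.
\end{lem}

\begin{proof}
We have $1=(T_1+3)-(T_1+2)$ and $T_i=3(T_i+2)-2(T_i+3)$. Hence every monomial of degree at most $\ell$ is a linear combination of the $G_\mu$. Since each word occurs twice in $\calI$, each coefficient can be split into two non-zero summands.
\end{proof}

\subsection{The graph}
Take two vertices $o$ and $o'$. For every $\mu\in\calI$, join them by a path with $2r-1$ edges, the paths being disjoint except for their ends. Starting from $o$, label the edges of the path $\mu$ with
\[
X_{\mu,1},\ A_0,\ X_{\mu,2},\ A_0,\ \dots,\ A_0,\ X_{\mu,r}.
\]
We write $X_\varepsilon$ for the label of an edge $\varepsilon$. We also define a non-zero number $c_\varepsilon$. It is $c_\mu$ on the last edge of the path $\mu$, it is $-1$ on the edges labelled $A_0$, and it is $1$ on the other edges.

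The resulting graph is simple and bipartite, and $o$ and $o'$ have different colours. Let $N$ be the number of its vertices. Then $N$ depends only on $k$ and $\ell$, and $N>6$.

\subsection{The algebra}\label{subsect:algebra}
For each vertex $v$, take generators $x_v$ and $y_v$ of degrees $2$ and $3$. Put
\[
|a|=3,\qquad |w_i|=2N+1,\qquad |b|=4N-1.
\]
Let $\calF=\wedge(x_v,y_v)_v\otimes\wedge W$, with $d_\calF y_v=x_v^2$ and $d_\calF=0$ on the other generators. This is the minimal model of a product of spheres. For an edge $\varepsilon$, let $m_\varepsilon$ be the product of the $N-2$ generators $x_v$ with $v\notin\varepsilon$. Then
\[
\theta_c=\sum_\varepsilon c_\varepsilon\,m_\varepsilon X_\varepsilon
\]
is a derivation of $\calF$ of degree $-2$ which commutes with $d_\calF$. With one more generator $g$ of degree $3$, define
\[
\calM_c=\wedge(g)\otimes\calF,\qquad dg=0,\qquad d|_{\calF}=d_\calF+g\,\theta_c .
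\]
Since $g^2=0$, we have $d^2=0$. Thus $\calM_c$ is a minimal Sullivan algebra. It admits positive weights: give $x_v$, $g$ and $a$ weight $1$, give $y_v$ weight $2$, give $w_i$ weight $N$, and give $b$ weight $2N-1$.

For series depending on $c$, we write $\equiv$ when their difference does not depend on $c$.

\begin{thm}\label{thm:model}
The loop cohomology of $\calM_c$ satisfies
\[
P_{H(\calL(\calM_c))}(t)\equiv R_0(t)\bigl(\Theta_{G_c}(t^{2N})+\Theta_{G_{c^*}}(t^{2N})\bigr),
\]
where
\[
R_0(t)=t^{\,4N\gamma+k(2N+1)+2}\,\frac{(1+t)^2(1+t^{2N+1})(1+t^{4N-1})}{(1-t^2)(1-t^{2N})(1-t^{4N-2})}.
\]
\end{thm}

\section{Computation of the loop cohomology}\label{sect:computation}

This section proves Theorem \ref{thm:model}. Put
\[
\Omega=\calL(\wedge W)=\wedge W\otimes\Q[\bar a,\bar w_0,\dots,\bar w_k,\bar b].
\]
For a derivation $X=p\pd q$, the operators on $\Omega$ defined in Section \ref{sect:prelim} are
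\begin{equation}\label{eq:operators}
e_X=p\,\pd{\bar q},\qquad L_X=\bar p\,\pd{\bar q}+p\,\pd q .
\end{equation}
In particular, $e_X=0$ and $L_X=\bar p\,\pd{\bar q}$ on the multiples of $p$. We abbreviate $e_{X_\varepsilon}$ and $L_{X_\varepsilon}$ to $e_\varepsilon$ and $L_\varepsilon$.

\subsection{Reduction to the product of spheres}
Let
\[
H=H(\calL(\calF))=\Bigl(\bigotimes_vH^*(LS^2)\Bigr)\otimes\Omega .
\]
The derivations $e_{\theta_c}$ and $L_{\theta_c}$ induce the operators
\[
e=\sum_\varepsilon c_\varepsilon m_\varepsilon e_\varepsilon,\qquad L=se+es
\]
on $H$. Put $K=\ker e\cap\ker(es)=\ker e\cap\ker L$.

\begin{lem}\label{lem:fibre}
We have
\[
P_{H(\calL(\calM_c))}\equiv(1+t)\Bigl(P_K+\frac{t^2+t^3}{1-t^2}\,P_{\ker e}\Bigr).
\]
\end{lem}

\begin{proof}
On $\calL(\calM_c)=\wedge(g)\otimes\Q[\bar g]\otimes\calL(\calF)$, the differential is
\[
\delta=\delta_\calF+gL_{\theta_c}-\bar g\,e_{\theta_c}.
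\]
For a monomial, let $j$ be the number of letters $g$ and $\bar g$, and let $\kappa$ be the number of letters $x_v$ and $\bar x_v$. The filtration by $j$ is finite in each degree. Its spectral sequence has
\[
E_1=\wedge(g)\otimes\Q[\bar g]\otimes H,\qquad d_1=gL-\bar ge .
\]
The term $\delta_\calF$ preserves $j$ and raises $\kappa$ by $2$. The other two terms raise $j$ by $1$ and $\kappa$ by $N-2$. Hence $\delta$ is homogeneous of degree $2$ for the grading by $\kappa-(N-4)j$, and $d_i$ raises $\kappa$ by $i(N-4)+2$. For $i\geq2$, this number is at least $2N-6>N$. By Example \ref{ex:sphere}, the term $E_1$ is concentrated in $0\leq\kappa\leq N$. Therefore $E_2=E_\infty$, and the series of the cohomology is $(1+t)P_{\ker d_1}-tP_{E_1}$.

In the part $j=0$, the kernel of $d_1$ is $K$. For $j\geq1$ and $z,z'\in H$, we have
\[
d_1(\bar g^jz+g\bar g^{j-1}z')=-\bar g^{j+1}ez+g\bar g^j(Lz+ez').
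\]
This vanishes if and only if $ez=0$ and $e(sz+z')=0$. Thus the kernel consists of two copies of $\ker e$, shifted in degree by $2j$ and $2j+1$. Since $P_{E_1}$ does not depend on $c$, the formula follows.
\end{proof}

\subsection{Reduction to two linear systems}
Consider families $f=(f_v)$ of elements of $\Omega$, indexed by the vertices and graded by the common degree of their members. Define the following spaces of families, where each sum runs over the edges $\varepsilon=\{v,v'\}$ containing $v'$:
\begin{align*}
U&=\Bigl\{f\ \Big|\ \sum\nolimits_\varepsilon c_\varepsilon e_\varepsilon f_v=0\text{ for every vertex }v'\Bigr\},\\
U_0&=\{f\mid e_\varepsilon f_v=0\text{ whenever }v\in\varepsilon\},\\
\Sigma&=\Bigl\{f\in U_0\ \Big|\ \sum\nolimits_\varepsilon c_\varepsilon L_\varepsilon f_v=0\text{ for every vertex }v'\Bigr\}.
\end{align*}
The space $U_0$ does not depend on $c$, and $U_0\subset U$. Since $L_\varepsilon=se_\varepsilon+e_\varepsilon s$, we have
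\begin{equation}\label{eq:Sigma}
\Sigma=\{f\in U_0\mid sf\in U\}.
\end{equation}

\begin{lem}\label{lem:systems}
We have $P_{\ker e}\equiv t^2P_U$ and $P_K\equiv(t+t^2)P_\Sigma$.
\end{lem}

\begin{proof}
For a set $J$ of vertices, let $H_J$ be the summand of $H$ in which the tensor factor indexed by $v$ lies in $\bigoplus_jI_j$ for $v\in J$ and equals $1$ for $v\notin J$. Then $H=\bigoplus_JH_J$. By Example \ref{ex:sphere}, $m_\varepsilon H_J=0$ unless $J\subset\varepsilon$. In that case $m_\varepsilon H_J\subset H_{J'}$, where $J'$ is the complement of $\varepsilon\setminus J$.

We divide $H$ into five parts:
\begin{enumerate}
\item the summands with $|J|\geq3$;
\item the summands with $|J|=2$;
\item the summand with $J=\emptyset$;
\item the part with $|J|=1$ in which the distinguished factor lies in $\bigoplus_{j\geq1}I_j$;
\item the part with $|J|=1$ in which that factor lies in $I_0$.
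\end{enumerate}
Each part is stable under $s$, and $e$ maps the five parts into independent subspaces. Hence both $\ker e$ and $K$ split accordingly. We first check that the parts (1)--(4) contribute series independent of $c$.

On (1), we have $e=0$. On a summand $H_J$ in (2), we have $e=c_\varepsilon m_\varepsilon e_\varepsilon$ if $J$ is an edge $\varepsilon$, and $e=0$ otherwise. Multiplying each $H_\varepsilon$ by $c_\varepsilon$ is an automorphism which commutes with $s$ and removes the coefficients. On (3), the operators $m_\varepsilon e_\varepsilon$ take values in independent subspaces, so $ez=0$ if and only if $m_\varepsilon e_\varepsilon z=0$ for all $\varepsilon$. This condition does not involve $c$. The same holds on (4). Indeed, if $z_v$ belongs to (4) with $J=\{v\}$ and $\varepsilon=\{v,v'\}$, then $v$ is the only vertex at which the factor of $m_\varepsilon z_v$ lies in $\bigoplus_{j\geq1}I_j$, and $v'$ is the only vertex at which it equals $1$.

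An element of (5) has the form $z=\sum_v(x_vf_v+\bar x_vf'_v)$. For $\varepsilon=\{v,v'\}$, the class $x_vm_\varepsilon=\prod_{u\neq v'}x_u$ depends only on $v'$. These $N$ classes, together with the classes $\bar x_vm_\varepsilon$ for all pairs $v\in\varepsilon$, are linearly independent. It follows that
\[
ez=0\iff f\in U\text{ and }f'\in U_0 .
\]
This gives the first formula. Next, $sz=\sum_v\bigl(x_v\,sf_v+\bar x_v(f_v-sf'_v)\bigr)$. Put $f''=f-sf'$, so that $sf''=sf$. Then $z\in K$ if and only if
\[
f'\in U_0,\qquad f''+sf'\in U,\qquad f''\in U_0,\qquad sf''\in U.
\]
Since $U_0\subset U$, these conditions say that $f'\in\Sigma$ and $f''\in\Sigma$, by \eqref{eq:Sigma}. We have $|z|=|f'|+1=|f''|+2$, and the second formula follows.
\end{proof}

The equation at a vertex involves only unknowns of the opposite colour. Hence each of the systems defining $U$ and $\Sigma$ splits into two halves. In the first half, denote by $f_{\mu,j}$ the unknown at the $2j$-th vertex after $o$ on the path $\mu$, for $0\leq j\leq r-1$. Thus $f_{\mu,0}=f_0$ is the unknown at $o$ and does not depend on $\mu$. The first half of the system for $\Sigma$ reads
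\begin{align}
e_{X_{\mu,j+1}}f_{\mu,j}&=0\quad(0\leq j\leq r-1),\qquad e_{A_0}f_{\mu,j}=0\quad(1\leq j\leq r-1),\label{eq:S0}\\
L_{X_{\mu,j}}f_{\mu,j-1}&=L_{A_0}f_{\mu,j}\quad(1\leq j\leq r-1),\label{eq:S1}\\
\sum_\mu c_\mu L_{C_1}f_{\mu,r-1}&=0.\label{eq:S2}
\end{align}
Let $\Sigma(c)$ be its space of solutions. Let $U(c)$ be the space of solutions of \eqref{eq:S1} and \eqref{eq:S2} with $e$ in place of $L$; this is the first half of $U$.

In the second half, the paths are read from $o'$, and $c_\mu$ stands on the first edge. If the unknowns at the inner vertices of the path $\mu$ are divided by $c_\mu$, then $c_\mu$ moves to the last edge. We obtain the first half for the reversed words. Therefore
\begin{equation}\label{eq:halves}
U\cong U(c)\oplus U(c^*),\qquad \Sigma\cong\Sigma(c)\oplus\Sigma(c^*).
\end{equation}

\subsection{Solving the systems}

\begin{lem}\label{lem:U}
The series $P_{U(c)}$ does not depend on $c$.
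\end{lem}

\begin{proof}
Every word begins with $C_1,C_1$. The unknown $f_{\mu,1}$ occurs only in the equations
\[
e_{A_0}f_{\mu,1}=e_{C_1}f_0,\qquad e_{C_1}f_{\mu,1}=e_{A_0}f_{\mu,2}.
\]
We have $\im e_{A_0}\subset a\Omega$ and $\im e_{C_1}\subset w_1\Omega$. Thus these equations can be solved for $f_{\mu,1}$ only if
\begin{equation}\label{eq:cut}
e_{C_1}f_0\in aw_1\Omega\quad\text{and}\quad e_{A_0}f_{\mu,2}\in aw_1\Omega .
\end{equation}
These conditions are also sufficient. Indeed,
\[
e_{A_0}(w_1h+ah')=aw_1\pd{\bar w_0}h,\qquad e_{C_1}(w_1h+ah')=w_1a\,\pd{\bar b}h',
\]
and the operators $\pd{\bar w_0}$ and $\pd{\bar b}$ are surjective. The possible values of $f_{\mu,1}$ then form a coset of $\ker e_{A_0}\cap\ker e_{C_1}$, a space independent of $c$.

We may therefore omit the unknowns $f_{\mu,1}$ and replace their equations by \eqref{eq:cut}. In the new system, no equation links $f_0$ with the other unknowns. Multiplying $f_{\mu,j}$ by $c_\mu$ for all $j\geq2$ removes the coefficients.
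\end{proof}

\begin{prop}\label{prop:Sigma}
We have
\[
P_{\Sigma(c)}\equiv t^{\,4N\gamma+k(2N+1)+1}\,\frac{(1+t^{2N+1})(1+t^{4N-1})}{(1-t^2)(1-t^{2N})(1-t^{4N-2})}\,\Theta_{G_c}(t^{2N}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: multidegrees.} For a basis element $q$ of $W$ and a monomial of $\Omega$, let $\nu_q$ be the number of letters $q$ and $\bar q$. This defines a grading of $\Omega$ by $\Z^{k+3}$, for which all $e_X$ and $L_X$ are homogeneous. The sum of the multidegrees of the letters of a word does not depend on the word, since every block has the multidegree of $a\pd b$. Hence the system \eqref{eq:S0}--\eqref{eq:S2} is a direct sum of finite systems indexed by $\nu\in\Z^{k+3}$. In the system indexed by $\nu$, the unknown $f_0$ has multidegree $\nu$, and \eqref{eq:S1} prescribes the multidegrees of the others. If there are $\gamma_{\mu,j}$ letters of type $C$ among the first $j$ letters of $\mu$, then
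\[
\nu_{w_0}(f_{\mu,j})=\nu_{w_0}+j,\qquad \nu_b(f_{\mu,j})=\nu_b-\gamma_{\mu,j},\qquad \nu_a(f_{\mu,j})=\nu_a-\gamma_{\mu,j}.
\]
Note that $\gamma_{\mu,r-1}=\gamma-1$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If the multidegree forces $f_0=0$, or makes \eqref{eq:S2} hold automatically, then the dimension of the space of solutions does not depend on $c$.
\end{itemize}
In the first case, multiply $f_{\mu,j}$ by $c_\mu$ for all $j\geq 1$. In the second case, $c$ does not occur. In particular, $(*)$ applies if $\nu_{w_0}<0$ or $\nu_b<\gamma-1$.

\smallskip
\emph{Step 2: divisibility.} Put $\Pi=aw_1\cdots w_k$, and suppose that $\nu_{w_0}\geq0$ and $\nu_b\geq\gamma-1$. We claim that all members of a solution are divisible by $\Pi$. Fix $\mu$ and omit it from the notation. Recall that an odd generator $p$ divides $f$ if and only if $pf=0$, and that $\pd{\bar q}$ is $\wedge W$-linear and injective on the multiples of $\bar q$.

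For $j\geq2$, we have $\nu_{w_0}(f_j)\geq2$, so $\bar w_0$ divides $f_j$. The condition $a\,\pd{\bar w_0}f_j=0$ in \eqref{eq:S0} then shows that $a$ divides $f_j$. Therefore
\[
L_{A_0}f_j=\bar a\,\pd{\bar w_0}f_j\qquad(j\geq2).
\]
For $0\leq j\leq2k-1$, we have $\nu_b(f_j)\geq\gamma-2k\geq2$, so $\bar b$ divides $f_j$. The letter $X_{j+1}$ is some $C_i$. By \eqref{eq:S0} again, $w_i$ divides $f_j$, and $L_{C_i}f_j=\bar w_i\pd{\bar b}f_j$.

Thus, for $2\leq j\leq2k$, the equation \eqref{eq:S1} takes the form
\[
\bar w_i\,\pd{\bar b}f_{j-1}=\bar a\,\pd{\bar w_0}f_j .
\]
It shows that $f_{j-1}$ and $f_j$ are divisible by the same odd generators. Since $a$ divides $f_2$ and $w_i$ divides $f_{2i-1}$, all of $f_1,\dots,f_{2k}$ are divisible by $\Pi$.

By \eqref{eq:operators}, the operators $L_{A_i}$ and $L_{C_i}$ preserve $\Pi\Omega$. Hence $\bar w_1\pd{\bar b}f_0=L_{A_0}f_1$ lies in $\Pi\Omega$, and so does $f_0$. For $j>2k$, the equation $\bar a\,\pd{\bar w_0}f_j=L_{X_j}f_{j-1}$ gives $f_j\in\Pi\Omega$ by induction. This proves the claim.

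Let $\Sigma'(c)\subset\Sigma(c)$ consist of the solutions with all members in $\Pi\Omega$. The two spaces coincide in the multidegrees just considered, and $(*)$ applies to both in the other multidegrees. Hence $P_{\Sigma(c)}\equiv P_{\Sigma'(c)}$.

On $\Pi\Omega$, the conditions \eqref{eq:S0} hold automatically, and
\begin{equation}\label{eq:polyops}
L_{A_i}=\bar a\,\pd{\bar w_i},\qquad L_{C_i}=\bar w_i\,\pd{\bar b}.
\end{equation}
Therefore $\Sigma'(c)=\Pi\cdot\wedge(w_0,b)\otimes\Sigma''(c)$. Here $\Sigma''(c)$ is the space of solutions of \eqref{eq:S1} and \eqref{eq:S2} in the polynomial ring $\Q[\bar a,\bar w_0,\dots,\bar w_k,\bar b]$, with the operators \eqref{eq:polyops}. Consequently,
\begin{equation}\label{eq:step2}
P_{\Sigma(c)}\equiv t^{\,3+k(2N+1)}(1+t^{2N+1})(1+t^{4N-1})\,P_{\Sigma''(c)} .
\end{equation}

\smallskip
\emph{Step 3: the polynomial system.} In each multidegree, every unknown is now a scalar multiple of one monomial, or is zero. Let the multidegree of $f_0$ be that of
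\[
\bar a^{\alpha}\,\bar w_0^{n_0}\bar w_1^{n_1}\cdots\bar w_k^{n_k}\,\bar b^{\beta}.
\]
If some $n_i$ is negative, then $f_0=0$. If $\alpha<\gamma-1$, then every $f_{\mu,r-1}$ is zero. If $\beta<\gamma$, then every $f_{\mu,r-1}$ is annihilated by $L_{C_1}$. In these cases $(*)$ applies.

It remains to consider the multidegrees with
\begin{equation}\label{eq:range}
\alpha\geq\gamma-1,\qquad\beta\geq\gamma,\qquad n_0,\dots,n_k\geq0 .
\end{equation}
For $1\leq j\leq r-1$, the element $L_{X_{\mu,j}}f_{\mu,j-1}$ is divisible by $\bar a$. This is clear if the letter is of type $A$. If it is of type $C$, then the exponent of $\bar a$ in $f_{\mu,j-1}$ is at least $\alpha-(\gamma-2)\geq1$. Moreover, the exponent of $\bar w_0$ in $f_{\mu,j}$ is $n_0+j>0$. Hence \eqref{eq:S1} has exactly one solution $f_{\mu,j}$ for any given $f_{\mu,j-1}$. It is obtained by applying $L_{X_{\mu,j}}$, dividing by $\bar a$ and integrating with respect to $\bar w_0$.

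Take $f_0$ to be the monomial above, and follow the coefficient along the path $\mu$. The $\gamma$ derivatives with respect to $\bar b$ contribute $\beta(\beta-1)\cdots(\beta-\gamma+1)$. The $r-1$ integrations contribute the inverse of $(n_0+1)\cdots(n_0+r-1)$. At the beginning of each block, the exponent of $\bar w_i$ is $n_i+2$ for $1\leq i\leq k$. The derivative with respect to $\bar w_i$ therefore contributes $n_i+2$ in a block $(A_i,C_i)$, and $n_i+3$ in a block $(C_i,A_i)$. It follows that
\[
L_{C_1}f_{\mu,r-1}=G_\mu(n_1,\dots,n_k)\,\varphi,
\]
where $\varphi$ is a non-zero multiple of a monomial and does not depend on $\mu$. The equation \eqref{eq:S2} becomes $G_c(n_1,\dots,n_k)\,\varphi=0$. The space of solutions thus has dimension $1$ if $G_c(n_1,\dots,n_k)=0$, and dimension $0$ otherwise.

We have $|\bar a|=2$, $|\bar w_i|=2N$ and $|\bar b|=4N-2$. Summing over the range \eqref{eq:range} gives
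\[
P_{\Sigma''(c)}\equiv\frac{t^{\,2(\gamma-1)+(4N-2)\gamma}}{(1-t^2)(1-t^{2N})(1-t^{4N-2})}\,\Theta_{G_c}(t^{2N}).
\]
Together with \eqref{eq:step2}, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By \eqref{eq:halves} and Lemmas \ref{lem:systems} and \ref{lem:U}, the series $P_{\ker e}$ does not depend on $c$. Lemmas \ref{lem:fibre} and \ref{lem:systems} and the decomposition \eqref{eq:halves} then give
\[
P_{H(\calL(\calM_c))}\equiv t(1+t)^2\bigl(P_{\Sigma(c)}+P_{\Sigma(c^*)}\bigr).
\]
Now apply Proposition \ref{prop:Sigma} to $c$ and to $c^*$.
\end{proof}

\section{Proofs of assertions}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the construction of Section \ref{sect:model} with $(k+1,2\ell)$ in place of $(k,\ell)$, and let $N$ be the corresponding number of vertices. By Lemma \ref{lem:span}, we can compute $c$ such that
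\[
G_c=G(T_1,\dots,T_k)^2+T_{k+1}^2 .
\]
Then $\Theta_{G_c}=\Theta_G$. Since $G_c$ has no real zero with $T_{k+1}<0$, the formula \eqref{eq:reverse} shows that $\Theta_{G_{c^*}}=0$.

By Proposition \ref{prop:realization}, the algebra $\calM_c$ is the minimal model of a simply-connected closed manifold $M(c)$. This manifold is the top of a tower of sphere bundles over a product of spheres, and its dimension does not depend on $c$. Put $M_G=M(c)\times S^3$. Its minimal model is finitely generated and admits positive weights. With Theorem \ref{thm:KNWY}, this proves (i).

The series of $H_*(LS^3)$ is $(1+t^3)/(1-t^2)$. Thus Theorem \ref{thm:model} gives (ii), with
\[
R(t)=R_0(t)\,\frac{1+t^3}{1-t^2}.
\]
The assertion (iii) follows from Lemma \ref{lem:perfect} and \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transcendental}]
We have $\Theta_{G_j}(t)=t^j\vartheta(t)$, where $\vartheta(t)=\sum_{n\geq0}t^{n^2+n}$. This series has infinitely many non-zero terms and arbitrarily long gaps, so it is not rational. By Theorem \ref{thm:main} (ii), the series of $LM_{G_i}$ and $LM_{G_j}$ differ by
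\[
R(t)\,(t^{2Ni}-t^{2Nj})\,\vartheta(t^{2N}),
\]
which is not rational for $i\neq j$. Hence at most one of them is rational.

The coefficients of these series are integers of at most polynomial growth, because the model of the free loop space is finitely generated. The P\'olya--Carlson theorem \cite{Car} states that a power series with integer coefficients which converges in the open unit disc is either rational or has the unit circle as a natural boundary. This settles the loop homology. The other two series are treated by \eqref{eq:series} and Theorem \ref{thm:main} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $D\in\Z[T_0,T_1,\dots,T_k]$ such that $j\in S$ if and only if $D(j,n)=0$ for some $n\in\N^k$. Let $\ell\geq1$ bound the degree of $D$. Apply Theorem \ref{thm:main} with $(k,\ell)$, and put $M=M_1$ and $M^{(j)}=M_{D(j,-)}$.

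The series of $LM^{(j)}$ and $LM$ differ by $R(t)\Theta_{D(j,-)}(t^{2N})$. This vanishes exactly when $j\notin S$, so (a) and (b) are equivalent. The conditions (c) and (d) are equivalent to (b) by \eqref{eq:series} and Theorem \ref{thm:main} (iii). Finally, each Betti number is computable from the minimal model. A computable bound for the first degree of disagreement would therefore make $S$ recursive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Let $(\wedge V,d)$ be the pure model, and let $y_1,\dots,y_n$ be its generators of odd degree. Choose a quasi-isomorphism from $\wedge V$ onto a finite dimensional quotient $A$. Then $A\otimes_{\wedge V}\calL$ computes $H^*(LM)$. No $\bar y_i$ occurs in the differential of a generator, so the operators $\pd{\bar y_i}$ commute with the differential. The graded dual of $A\otimes_{\wedge V}\calL$ is thus a finitely generated differential graded module over the polynomial ring in these $n$ operators. Its homology is finitely generated and has a rational series.
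\end{proof}

\begin{rem}
(i) The quadratic part of the differential of $\calM_c$ is given by $dy_v=x_v^2$ alone. Hence the homotopy Lie algebra of $M_G$ and the Hopf algebra $H_*(\Omega M_G)$ depend only on $k$ and $\ell$.

(ii) The total space of a linear sphere bundle over a closed manifold of almost non-negative sectional curvature again has almost non-negative sectional curvature; see Fukaya and Yamaguchi \cite{FY}. Thus Corollaries \ref{cor:transcendental} and \ref{cor:undecidable} hold within this class of manifolds.
\end{rem}

\appendix

\section{Realization by sphere bundles}\label{app}

The following lemma is well known; compare \cite{BK}. We include a short proof.

\begin{lem}\label{lem:euler}
Let $Y$ be a finite complex and $u\in H^{2j}(Y;\Q)$, where $j\geq1$. Then there is a complex vector bundle of rank $j$ over $Y$ whose rational Euler class is $nu$ for some positive integer $n$.
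\end{lem}

\begin{proof}
We may assume that $u$ is integral. The Chern classes define a rational equivalence $BU(j)\to\prod_{i=1}^jK(\Z,2i)$ of simply-connected spaces of finite type. Its homotopy fibre $\Phi$ is simply-connected and has finite homotopy groups. Put $E=K(\Z,2j)$, and let $\iota$ be the inclusion of $E$ as the last factor of the product. Let $[n]\colon E\to E$ be a cellular map which multiplies the fundamental class by $n$.

The telescope of the maps $[2],[3],\dots$ is $K(\Q,2j)$, whose reduced homology with finite coefficients vanishes. The groups $H_i(E;\Z/q)$ are finite. Hence, for given $i>0$ and $q$, some $[n]$ induces zero on $H_i(E;\Z/q)$, and by duality on $H^i(E;\Z/q)$.

Suppose that $\iota\circ[n]$ lifts to $BU(j)$ over the $i$-skeleton of $E$. The obstruction to lifting it over the next skeleton lies in $H^{i+1}(E;\pi_i\Phi)$, and so is annihilated by some $[n']$. Then $\iota\circ[nn']$ lifts over the $(i+1)$-skeleton. After finitely many steps we obtain a lift over the skeleton of dimension $\dim Y$. We compose it with a cellular map $Y\to E$ representing $u$.
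\end{proof}

\begin{prop}\label{prop:realization}
The algebra $\calM_c$ of Section \ref{sect:model} is the minimal model of a simply-connected closed smooth manifold. This manifold is obtained from $(S^2)^N\times S^3\times S^3$ by forming $k+1$ successive linear $S^{2N+1}$-bundles and then one linear $S^{4N-1}$-bundle.
\end{prop}

\begin{proof}
The subalgebra generated by $x_v$, $y_v$, $g$ and $a$ is the minimal model of $(S^2)^N\times S^3\times S^3$. We adjoin the generators $w_0,\dots,w_k,b$ in this order. Let $q$ be one of them, and suppose that the preceding subalgebra is the model of a closed manifold $Y$. Then $dq$ is a cocycle of even degree in this subalgebra.

By Lemma \ref{lem:euler}, there is a smooth oriented vector bundle of rank $|q|+1$ over $Y$ with Euler class $n[dq]$, where $n>0$. Its sphere bundle is a simply-connected closed manifold. A model for it is obtained by adjoining a generator $q'$ with $dq'=n\,dq$; see \cite[Section 15]{FHT}. We take $q=q'/n$.
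\end{proof}

\end{document}
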